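# A direct proof of Igusa's theorem for F-isocrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhatnagar extended Igusa's local monodromy theorem to F-isocrystals: around an isoclinic point, inertia has finite index in the unit-root monodromy group. We give a direct proof from textbook facts, without the parabolicity, full faithfulness or finite monodromy theorems. We also show that a root-of-unity condition used in the original proof must be made a hypothesis.

## 1. Introduction

Let $K=\mathbb F_q((t))$ with $q=p^s$. Let $I_K\subset G_K$ be its inertia and absolute Galois groups, and put $W=W(\mathbb F_q)$. An F-isocrystal over $\mathcal O_K$ is a finite free $W[[u]][1/p]$-module $M$ with a Frobenius structure $F$ and a compatible connection. Let $\Phi$ be the linear operator $F^s$ on $M/uM$, and let $\alpha_1,\dots,\alpha_r$ be its eigenvalues.

**Theorem 1.** *Suppose that $\Phi$ is semisimple, that the $\alpha_i$ have the same $p$-adic valuation, and that*

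> **(R)** *every product $\prod\alpha_i^{d_i}$, $d_i\in\mathbb Z$, which is a $p$-adic unit is a root of unity.*

*Let $U$ be a unit-root subquotient of the generic fibre of $M$, and let $\rho$ be the associated representation of $G_K$. Then $\rho(I_K)$ has finite index in $\rho(G_K)$.*

The theorem applies to the pullback of any convergent or overconvergent F-isocrystal on a smooth variety $X/\mathbb F_p$ along any map $\operatorname{Spec}\mathcal O_K\to X$. The hypotheses concern only the image $x$ of the closed point.

### Earlier work

Igusa [Ig] treated elliptic curves, and Chai [Ch] one-dimensional formal groups. Kisin, Lam, Shankar and Srinivasan [KLSS] proved the analogue for $p$-divisible groups over $p$-adic fields.

The general statement, for unit-root subobjects, is the main theorem of Bhatnagar [B, Theorem 1.3]. The argument in [B] is the only earlier one I know. It uses:

- Deligne's existence theorem for fibre functors;
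- Kedlaya's full faithfulness theorem;
- a local form of D'Addezio's parabolicity theorem [DA];
- Tsuzuki's finite monodromy theorem;
- Pál's extension theorems for F-isocrystals.

### The hypothesis (R)

In place of (R), [B] assumes that the eigenvalues are algebraic and are units away from $p$ ("$p$-plain"). These assumptions are used only to deduce (R), in the proof of [B, Theorem 5.2]. They do not suffice for this, and **the statement as printed in [B] is false**.

For a counterexample, take $H^1$ of the universal elliptic curve over a modular curve. Tensor it with the constant F-isocrystal whose Frobenius is $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The result is algebraic, $p$-plain, Frobenius semisimple, and isoclinic at supersingular points. At such a point, inertia acts on the unit-root part by scalars, while $G_K$ has infinite image in $\mathrm{PGL}_2$.

The deduction in [B] is valid if all conjugates of all the $\alpha_i$ have the same $p$-adic valuation and the same complex absolute value. Then, for some $\mu\in\mathbb Q$, each $\alpha_i/q^\mu$ is an algebraic unit whose conjugates have equal absolute values. By Kronecker's theorem it is a root of unity. So the hypotheses of [B] imply (R) whenever the fibre at $x$ is pure with rational characteristic polynomial. Supersingular abelian varieties and K3 surfaces are examples.

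Condition (R) is also the weakest repair that depends only on $\Phi$ and is stable under tensor products and duals. Indeed, suppose an isoclinic $\Phi$ violates (R). Then a tensor product of copies of the corresponding constant F-isocrystal and its dual is unit-root, and its representation is unramified with infinite image.

### What is new

The proof below uses none of the five theorems listed above. It covers subquotients, which the orthogonal examples in [B] require.

It also works with the $p$-adic groups themselves. The argument in [B] compares Zariski closures and then invokes [KLSS, Lemma 2.3]. That lemma rests on Sen's theorem in characteristic zero, and it fails for general representations of our $G_K$. For example, let $\chi,\psi:G_K\to1+2p\mathbb Z_p$ be characters with $\chi(I_K)$ infinite and $\psi$ unramified and nontrivial. For $c\in\mathbb Z_p\setminus\mathbb Q$, inertia is Zariski dense but of infinite index in the image of $\chi\oplus\chi^c\psi$. Our proof does not need this step.

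### The idea

If the index is infinite, we obtain a Laurent series $g$ with
$$g'=-\omega,\qquad g(u)-g(u^q)=h+1,$$
where $\omega$ comes from the connection and $h$ from Frobenius. A compactness argument shows that $g$ is a power series in the coordinates of the slope filtration (§§3–4). Substituting a horizontal section for these coordinates makes $g$ an analytic function on a connected region containing two points $a$ and $a^q$ (§5). Integrating the first equation gives $g(a)-g(a^q)=h(a)$, which contradicts the second (§6).

Comparing an unramified quotient with the special fibre is the strategy of [KLSS] and [B]. Section 3 is a variant of Monsky–Washnitzer weak completion. Section 4 uses Dwork's operator $\psi$ on compact modules, in the manner of Colmez [Cz]. Lemma 2 is an elementary case of Coleman integration [Co].

## 2. Notation and standard facts

Let $E\subset\mathbb C_p$ be a finite extension of $W[1/p]$, with integers $\mathcal O$ and uniformiser $\pi$. Put
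$$S=\mathcal O[[u]],\qquad R=\varprojlim_k\,(\mathcal O/\pi^k)((u)),\qquad \mathcal E=R[1/p].$$
Let $\sigma$ be the $\mathcal O$-linear substitution $u\mapsto u^q$, and write $x'=\partial x=dx/du$. Then $R=\bigoplus_{0\le i<q}u^i\sigma(R)$. We extend the scalars of $M$ to $E$ and use the $\sigma$-linear Frobenius $\varphi=F^s$.

Give $R$ the inverse limit of the $u$-adic topologies. For $x_1,\dots,x_k\in\pi R$, substitution $S[[X_1,\dots,X_k]]\to R$ is continuous, since only finitely many monomials survive modulo each power of $\pi$. Its image, denoted $S[[x_1,\dots,x_k]]$, is a **compact** Noetherian local ring.

We use four standard facts.

**(F1) Slope filtration** [Ka; Ke, §4]. For $E$ large enough, $M_{\mathcal E}$ has a filtration stable under $\varphi$ and $\nabla$ whose successive quotients have Frobenius matrices in $\pi^{s_i}\mathrm{GL}(R)$, with $s_1<s_2<\cdots$. Slopes add in tensor products, and the slopes of a subquotient are among those of the ambient module. *Unit-root* means of slope $0$.

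**(F2) Unit-root modules** [Fo, §A1.2]. Let $\tilde R$ be $\mathcal O\otimes_W$ the completed maximal unramified extension of $W[[u]][1/u]^\wedge$. It carries actions of $\sigma$, $\partial$ and $G_K$. Its $G_K$-invariants are $R$, and likewise modulo $p^k$. The functor
$$V(D)=(D\otimes_R\tilde R)^{\varphi=1}$$
is a tensor equivalence from unit-root $\varphi$-modules over $\mathcal E$ to continuous $E$-representations of $G_K$. An $R$-lattice with invertible Frobenius matrix acquires a $\varphi$-fixed basis over $\tilde R$.

If $D$ has a compatible connection, its matrix in such a basis satisfies $C=qu^{q-1}\sigma(C)$, so $C=0$. Thus $V(D)$ is horizontal, and $\varphi$-submodules of $D$ are $\nabla$-stable.

**(F3) Dwork's trick** [dJ, §6]. An F-isocrystal over $\mathcal O_K$ has a basis of horizontal sections analytic on $|u|<1$. The operator $\varphi$ acts on them as it acts on the fibre at $u=0$.

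**(F4) Holed discs** [FvdP, Ch. 2; Mo]. A *holed disc* $\Omega\subset\mathbb C_p$ is a nonempty set obtained from a closed disc about $0$ by removing finitely many open discs, all radii being in $p^{\mathbb Q}$. Choose a point $s_k$ in each maximal hole, and let $H(\Omega)$ be the ring of rigid analytic functions on $\Omega$.

- A function attains its supremum norm. It is a unit if it has no zero, and it is zero if it vanishes to infinite order at a point.
- Every function has a unique convergent expansion in the $u^n$ ($n\ge0$) and the $(u-s_k)^{-n}$ ($n\ge1$).
- Every unit is a constant times $(1+\varepsilon)\prod_k(u-s_k)^{m_k}$, with $\|\varepsilon\|<1$ and $m_k\in\mathbb Z$.

If $y$ is analytic on $|u|\le r_2$, every nonempty set
$$\{r_1\le|u|\le r_2,\ |y(u)|\ge\epsilon\},\qquad r_1,r_2,\epsilon\in p^{\mathbb Q},\tag{1}$$
is a holed disc. Indeed, Weierstrass preparation reduces this to a polynomial $y$, for which $\{|y|<\epsilon\}$ is a union of open discs about the roots.

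A *branch of the logarithm* is a homomorphism $\operatorname{Log}:\mathbb C_p^\times\to\mathbb C_p$ extending the usual series.

**Lemma 2.** *Let $f\in H(\Omega)$, $Y_i\in H(\Omega)^\times$ and $c_i\in\mathbb C_p$ satisfy $f'=\sum c_iY_i'/Y_i$. Then $f-\sum c_i\operatorname{Log}Y_i$ is constant on $\Omega$, for every branch.*

*Proof.* Factor each $Y_i$ as in (F4), and absorb the analytic functions $c_i\log(1+\varepsilon_i)$ into $f$. We are left with $f-\sum_k e_k\operatorname{Log}(u-s_k)$, where $f'=\sum_k e_k/(u-s_k)$. Differentiating the expansion of $f$ shows that every $e_k$ is zero and that $f$ is constant. ∎

### Reductions

It suffices to prove Theorem 1 for the full slope-zero part $U=M_{\le0}/M_{<0}$ of $M_{\mathcal E}$. We may also replace $K$ by a finite separable extension.

By (R), the ratios $\alpha_i/\alpha_j$ are roots of unity. So after such an extension $\Phi$ is a scalar $\alpha$, with either $\alpha=1$ or $|\alpha|\ne1$. In both cases we can fix a branch with
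$$\operatorname{Log}\alpha=0.$$
We may also assume that the Zariski closure $G$ of $\Gamma=\rho(G_K)$ over $\mathbb Q_p$ is connected. Choose $E$ so large that (F1) holds and $G^{\rm ab}_E$ is a product of copies of $\mathbb G_a$ and $\mathbb G_m$.

## 3. A field of definition for $U$

Let $k$ and $l$ be the ranks of $M_{<0}$ and $M_{\le0}$. Put
$$N=\textstyle\bigwedge^kM\otimes\bigwedge^lM,\qquad L=\det M_{<0}\otimes\det M_{\le0}\subset N_{\mathcal E}.$$
Rescale the Frobenius of $N$ by a power of $\pi$ so that the line $L$ has slope $0$. Then $N_{\mathcal E}/L$ has positive slopes, and Frobenius acts on $N/uN$ by a scalar $\beta$.

Choose a basis of $N_{\mathcal E}$ adapted to its slope filtration. After rescaling the successive blocks by powers of $\pi$, the Frobenius matrix is integral and congruent to $\operatorname{diag}(\text{unit},0,\dots,0)$ modulo $\pi$.

Since $N^\vee[1/u]$ is $p$-adically dense in $N_{\mathcal E}^\vee$, a change of basis congruent to $1$ modulo $\pi$ puts the coordinate functions in $N^\vee[1/u]$. Multiplying them by a common power of $u$ puts them in $N^\vee$.

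In these coordinates, $L$ is spanned by a column $(1,z)$ with $z\in(\pi R)^n$. The Frobenius and connection matrices have entries in $\operatorname{Frac}S$. Write them as $\lambda A$ and $C$, where
$$\lambda\in R^\times,\qquad A=\begin{pmatrix}1&A_{12}\\A_{21}&A_{22}\end{pmatrix},\qquad A_{12},A_{21},A_{22}\equiv0\pmod\pi.$$
Stability of $L$ under $\varphi$ and $\nabla$ says that
$$z=\frac{A_{21}+A_{22}\,\sigma z}{1+A_{12}\,\sigma z},\tag{2}$$
$$z'=(C_{11}+C_{12}z)z-C_{21}-C_{22}z.\tag{3}$$

Put $w=\pi/u^\nu$, where $\nu\geq1$. A nonzero element of $S$ has the form $\pi^i(u^es_0+\pi s_1)$ with $s_0\in S^\times$ and $s_1\in S$. For $\nu\ge e$, this is $\pi^iu^e$ times a unit of $S[[w]]$. We can therefore fix $\nu$ so large that:

- $A_{12},A_{21},A_{22}$ have entries in $wS[[w]]$;
- $\lambda\in u^eS[[w]]^\times$ for some $e\in\mathbb Z$;
- our coordinates form a basis of $N^\vee$ over $S[[w]][1/p]$, and $C$ has entries in this ring.

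Define
$$B_m=S[[\sigma^mw,\sigma^mz]],\qquad B=\bigcup_{m\ge0} B_m[1/u],\qquad \mathcal F=B[1/p]=\bigcup_{m\ge0}B_m[1/p].$$
Sorting the powers of $u$ by residue class gives
$$B_{m+1}=\bigoplus_{0\le i<q}u^i\sigma(B_m),\qquad B_m=\bigoplus_{0\le i<q^m}u^i\sigma^m(B_0).\tag{4}$$

**Lemma 3.** *The rings $B_m$ increase, and each $B_m[1/p]$ is stable under $\partial$. Every element of $\pi B$ lies in the maximal ideal of $B_m$ for large $m$. The ring $\mathcal F$ is a $\sigma$-stable field with $\mathcal F\cap R=B$. The subspaces $M_{<0}$ and $M_{\le0}$, and hence $U$, are defined over $\mathcal F$.*

*Proof.* We have $w=u^{(q-1)\nu}\sigma w$, so $S[[w]]\subset B_1$. Then (2) gives $z\in wB_1$. Hence $B_0\subset S+wB_1$, and by (4),
$$B_m\subset S+\sigma^m(w)B_{m+1}\subset B_{m+1}.$$
It follows that $B=S[1/u]+\pi B$. So $B\cap\pi R=\pi B$, and $B/\pi B$ is the field $(\mathcal O/\pi)((u))$.

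An element of $\pi B$ lies in $\sigma^m(w)B_m$ for large $m$, hence in the maximal ideal of $B_m$. Thus $1+\pi B\subset B^\times$. So $B$ is a discrete valuation ring with fraction field $\mathcal F$, and $\mathcal F\cap R=B$.

Stability under $\sigma$ follows from (4). Stability under $\partial$ follows from (3), (4) and the chain rule. Finally, $L$ is defined over $\mathcal F$, and it is the image of the pair $(M_{<0},M_{\le0})$ under the Plücker and Segre embeddings. ∎

## 4. Descent to $\mathcal F$

**Lemma 4.** *Let $D$ be a $\varphi$-module over $\mathcal F$ such that $D_{\mathcal E}$ is unit-root.*

1. *Every $\varphi$-stable subspace $D_1\subset D_{\mathcal E}$ is defined over $\mathcal F$.*
2. *Every $\varphi$-fixed vector of $D_{\mathcal E}$ lies in $D$.*
3. *If $g\in\mathcal E$ and $g-\sigma g\in\mathcal F$, then $g\in\mathcal F$.*

*Proof.* For part 1, divide by $D\cap D_1$. It then suffices to show that $D_1\ne0$ implies $D\cap D_1\ne0$.

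Since $\mathcal F$ is $p$-adically dense in $\mathcal E$, the module $D$ has a basis with Frobenius matrix $J\in\mathrm{GL}_d(B)$. Multiplying the basis by a negative power of $u$, we may assume that $J^{-1}$ has entries in some $B_m$. Every $x\in\mathcal E^d$ can be written uniquely as
$$x=\sum_{0\le i<q}u^i\varphi(x_i),\qquad\text{that is,}\qquad J^{-1}x=\sum_{0\le i<q} u^i\sigma(x_i).$$
The maps $x\mapsto x_i$ are $\mathcal O$-linear and preserve $R^d$. They preserve $B_m^d$, by (4) and $B_m\subset B_{m+1}$. They also preserve $D_1$: since $\varphi$ takes a basis of $D_1$ to a basis, the same decomposition exists inside $D_1$.

For a vector or matrix over $R$, let $v$ denote the least $u$-adic valuation of its entries modulo $\pi$. For $k\ge1$, put
$$X_k=D_1\cap(B_m^d+\pi^kR^d).$$
This set is stable under the maps $x\mapsto x_i$, and $v\ge0$ on it. It contains a vector with $v<\infty$, namely a primitive vector of $D_1\cap R^d$ multiplied by a large power of $u$.

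Choose $x=x^{(k)}\in X_k$ with $v(x)$ minimal. Then
$$v(x)\ge v(J)+q\min_i v(x_i)\ge v(J)+q\,v(x).$$
So $v(x^{(k)})\le-v(J)/(q-1)$, a bound independent of $k$.

As $B_m^d$ is compact, a subsequence of the $x^{(k)}$ converges to an element of $B_m^d$. The limit is nonzero by the bound. It lies in $D_1$, because $D_1\cap R^d$ is cut out by linear equations and so is closed. This proves part 1.

For part 2, apply part 1 to the line spanned by $(1,x)$ in $(\mathcal F\oplus D)_{\mathcal E}$, where $x$ is the fixed vector. For part 3, apply part 2 to the vector $(g,1)$ and the Frobenius matrix $\left(\begin{smallmatrix}1&g-\sigma g\\0&1\end{smallmatrix}\right)$. ∎

## 5. Turning elements of $\mathcal F$ into functions

The Laurent series $z$ need not converge anywhere in the open unit disc. We replace it by an analytic solution of (2) and (3) that satisfies all the power series relations of $z$.

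**Proposition 5.** *For every $j\ge1$ there are a holed disc $\Omega\subset\{|u|<1\}$, points $a$ and $b=a^q$ of $\Omega$, and an $S$-algebra homomorphism*
$$\iota:B_j[1/p]\to H(\Omega)$$
*commuting with $\partial$, with the following properties. Write $x(a)$ and $x(b)$ for the values of $\iota x$. Then $x\mapsto x(a)$ is continuous on $B_j$, and*
$$(\sigma x)(a)=x(b)\qquad\text{for }x\in B_{j-1}[1/p].\tag{5}$$

*Proof.* **Step 1: points.** The ring $B_0$ is a complete Noetherian local domain containing $\mathcal O$, with the same residue field. By Cohen's structure theorem it is finite over a power series subring $\mathcal O[[X_1,\dots,X_k]]$. A prime above $(X_1,\dots,X_k)$ gives a local $\mathcal O$-algebra homomorphism $\theta_0$ from $B_0$ to the integers of a finite extension of $E$.

Put $u_0=\theta_0(u)$ and $\delta=|\theta_0(w)|<1$. Since $u^\nu w=\pi$, we have $0<|u_0|<1$. On $|u_0|\le|u|<1$, the elements of $S[[w]]$ are analytic functions bounded by $1$, and $|w|\le\delta$.

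Choose successive roots $u_{m+1}^q=u_m$. By (4), $B_m$ is obtained from $\sigma^m(B_0)\cong B_0$ by formally adjoining a $q^m$-th root of $\sigma^m(u)$. So there is a unique homomorphism $\theta_m$ on $B_m$ with
$$\theta_m(u)=u_m,\qquad \theta_m\circ\sigma^m=\theta_0.$$
It is again local, hence continuous. Moreover $\theta_{m+1}\circ\sigma=\theta_m$ on $B_m$.

**Step 2: a horizontal section.** Write vectors as $v=(v_1,v_2)$, where $v_1$ is the first coordinate, and use the maximum norm. By (F3), $N$ has a horizontal section $y=(y_1,y_2)$ over $\mathbb C_p$ with $y(u_0)=(1,\theta_0z)$. Its coordinates are analytic on the whole disc $|u|<1$, because the coordinate functions lie in $N^\vee$. Since Frobenius on $N/uN$ is the scalar $\beta$,
$$\beta\,y(u)=\lambda(u)A(u)\,y(u^q).\tag{6}$$

Consider the cone $\mathcal C=\{v:\|v_2\|<|v_1|\}$, which contains $y(u_0)$. For $|u_0|\le|u|<1$, the matrix $A(u)$ is within $\delta$ of $\operatorname{diag}(1,0,\dots,0)$. This gives a dichotomy:

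- if $|v_1|>\delta\|v\|$, in particular if $v\in\mathcal C$, then $A(u)v\in\mathcal C$ and its first coordinate has absolute value $|v_1|$;
- otherwise $\|A(u)v\|\le\delta\|v\|$.

Let $|u_m|\le|u|\le|u_{m+1}|$. Iterating (6) gives
$$\beta^my(u)=\lambda_m\,A(u)A(u^q)\cdots A(u^{q^{m-1}})\,y(u^{q^m}),\qquad|\lambda_m|=|u|^{e(q^m-1)/(q-1)}.$$
Since $|u_0|\le|u^{q^m}|\le|u_1|$, the quantities $|\lambda_m|^{\pm1}$ and $\|y(u^{q^m})\|$ are bounded independently of $m$ and $u$. By the dichotomy there is a constant $\kappa>0$ such that, for all these $m$ and $u$,
$$y(u)\in\mathcal C\quad\text{or}\quad\|\beta^my(u)\|\le\kappa\delta^m,\tag{7}$$
$$y(u_m)\in\mathcal C\quad\text{and}\quad|\beta^my_1(u_m)|\ge\kappa^{-1}.\tag{8}$$

Put $\zeta=y_2/y_1$. By (2) and (6), the sequences $\theta_m(z)$ and $\zeta(u_m)$ satisfy the same recursion. They agree for $m=0$, so
$$\zeta(u_m)=\theta_m(z)\qquad\text{for all }m.\tag{9}$$

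**Step 3: the region.** Let $\epsilon_m=\min(|y_1(u_m)|,|y_1(u_{m+1})|)$. By (8), $|\beta|^m\epsilon_m$ is bounded away from $0$. Fix $m$ with $|\beta|^m\epsilon_m>\kappa\delta^m$, and put
$$\Omega_0=\{|u_m|\le|u|\le|u_{m+1}|,\ |y_1(u)|\ge\epsilon_m\}.$$
This set contains $u_m$ and $u_{m+1}$, and it is a holed disc by (1). By (7), $\|\zeta\|<1$ on $\Omega_0$.

Let $P=S[[T,Z_1,\dots,Z_n]][1/p]$, with $T$ and the $Z_i$ formal variables. We have two substitution maps:
$$P\twoheadrightarrow B_0[1/p],\quad(T,Z)\mapsto(w,z);\qquad\qquad P\to H(\Omega_0),\quad(T,Z)\mapsto(w,\zeta).$$
As $y$ is horizontal, $\zeta$ satisfies (3). Hence a single derivation of $P$, obtained by lifting (3) and $w'=-\nu w/u$, induces $\partial$ under both maps.

The kernel of the first map is stable under this derivation. By (9), its elements give functions that vanish at $u_m$. These functions therefore vanish to infinite order at $u_m$, and are zero.

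We obtain an $S$-algebra map $\iota_0:B_0[1/p]\to H(\Omega_0)$ commuting with $\partial$. By (9), its values at $u_m$ and $u_{m+1}$ are given by $\theta_m$ and $\theta_{m+1}$.

**Step 4: from $B_0$ to $B_j$.** The set $\Omega=\{u:u^{q^j}\in\Omega_0\}$ is again of the form (1). Using (4), define a ring homomorphism by
$$\iota\Big(\sum_i u^i\sigma^j(x_i)\Big)=\sum_i u^i\,(\iota_0x_i)(u^{q^j}).$$
It is $S$-linear and commutes with $\partial$. Put $b=u_{m+j}$ and $a=u_{m+j+1}$. The values of $\iota$ at $b$ and $a$ are given by $\theta_{m+j}$ and $\theta_{m+j+1}$, as one checks on $u$ and on $\sigma^j(B_0)$. This gives continuity and (5). ∎

## 6. Proof of Theorem 1

Suppose that $\Gamma/\rho(I_K)$ is infinite. This group is procyclic and has an open pro-$p$ subgroup. So the unramified homomorphism $\deg:G_K\to\mathbb Z_p$, which sends arithmetic Frobenius to $1$, factors through $\Gamma$.

**Step 1: $\deg$ is a combination of logarithms.** Let $\mathfrak g=\operatorname{Lie}\Gamma$. Its algebraic hull is $\operatorname{Lie}G$, so Chevalley's theorem [Bo, 7.8–7.9] gives $[\mathfrak g,\mathfrak g]=\operatorname{Lie}G^{\rm der}$. The differential of $\deg$ kills $[\mathfrak g,\mathfrak g]$, so it is induced by a linear form on $\operatorname{Lie}G^{\rm ab}$.

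Continuous homomorphisms $\Gamma\to E$ are determined by their differentials. Hence
$$\deg=\tau+\sum_{i=1}^d c_i\log\chi_i,\qquad c_i\in E,\tag{10}$$
for algebraic homomorphisms $\tau:G_E\to\mathbb G_a$ and $\chi_i:G_E\to\mathbb G_m$. Replacing the $\chi_i$ by powers, we may assume that $\chi_i\equiv1\pmod{p^2}$ on $\Gamma$.

Write $V=V(U)$. Each $\chi_i$ is irreducible, so it is a subquotient of a single tensor space $T_i(V)=V^{\otimes k_i}\otimes(V^\vee)^{\otimes l_i}$. Put $n_i=k_i-l_i$. The homomorphism $\tau$ kills the scalars in $G$. So $\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)$ is a subquotient of a direct sum $T_0(V)$ of tensor powers of $V\otimes V^\vee$. Put $n_0=0$.

Let $D_0,\dots,D_d$ be the corresponding subquotients of the $T_i(U)$. By Lemmas 3 and 4 and (F2), each $D_i$ descends to a $(\varphi,\nabla)$-subquotient of $T_i(M)_{\mathcal F}$. Frobenius acts on the special fibre of $T_i(M)$ by $\alpha^{n_i}$.

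**Step 2: the series $g$.** For $i\ge1$, choose an $\mathcal F$-basis $e_i$ of $D_i$ and $\eta_i\in\tilde R^\times$ such that $\eta_ie_i$ is fixed by $\varphi$. Then $\gamma\eta_i=\chi_i(\gamma)\eta_i$ for $\gamma\in G_K$. So $\eta_i$ modulo $p^2$ lies in $R/p^2=B/p^2$. After rescaling $e_i$, we have $\eta_i\equiv1\pmod{p^2}$. The Frobenius and connection of $D_i$ are given by
$$f_i=\eta_i/\sigma\eta_i\in1+p^2B,\qquad\omega_i=-\eta_i'/\eta_i\in\mathcal F.$$
The series $\log f_i$ has coefficients in $\mathbb Z_p$ as a power series in $(f_i-1)/p\in\pi B$. By Lemma 3 it converges in $B_j$ for large $j$.

By Lemma 4(2), the fixed generators of the trivial submodule and quotient of $D_0$ are defined over $\mathcal F$. So $D_0$ has an $\mathcal F$-basis $e_0,\tilde e_0$ such that $V(D_0)$ has basis $e_0,\ \tilde e_0+\eta_0e_0$, with $\gamma\eta_0-\eta_0=\tau(\gamma)$. Its Frobenius and connection matrices are
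$$\begin{pmatrix}1&f_0\\0&1\end{pmatrix},\quad\begin{pmatrix}0&\omega_0\\0&0\end{pmatrix},\qquad f_0=\eta_0-\sigma\eta_0,\quad\omega_0=-\eta_0'.$$

Choose $\xi\in W(\overline{\mathbb F}_q)$ with $\sigma\xi-\xi=1$. Then $\gamma\xi-\xi=\deg\gamma$. By (10), the element
$$g=\eta_0+\sum c_i\log\eta_i-\xi$$
is $G_K$-invariant, so it lies in $\mathcal E$. Putting $h=f_0+\sum c_i\log f_i\in\mathcal F$, we have
$$g'=-\omega_0-\sum c_i\omega_i,\qquad g-\sigma g=h+1.\tag{11}$$
By Lemma 4(3), $g\in\mathcal F$.

**Step 3: parallel transport from $a^q$ to $a$.** For each $i$, choose an $\mathcal F$-basis of $T_i(M)_{\mathcal F}$ adapted to the subquotient $D_i$. The Frobenius matrix $\mathbf A_i$ and connection matrix $\mathbf C_i$ are then block upper triangular, and the matrices of Step 2 form one diagonal block. Let $Q_i$ express this basis in terms of an $S[1/p]$-basis of $T_i(M)$.

Take $j$ so large that $B_{j-1}[1/p]$ contains $g$ and the entries of all the $Q_i^{\pm1}$, and that the series $\log f_i$ converge in $B_j$. Apply Proposition 5.

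Multiply the solution matrix from (F3) on the left by $\iota(Q_i)^{-1}$, and on the right by a suitable constant matrix. This gives an invertible matrix $\mathbf Y_i$ over $H(\Omega)$ with
$$\mathbf Y_i'=-\iota(\mathbf C_i)\mathbf Y_i,\qquad\mathbf Y_i(b)=1,\qquad\mathbf A_i(a)\mathbf Y_i(b)=\alpha^{n_i}\mathbf Y_i(a).$$
The last identity holds in the original basis by (F3). It survives the change of basis because $(\sigma Q_i)(a)=Q_i(b)$, by (5).

The Taylor series of $\mathbf Y_i$ at $b$ is block upper triangular, hence so is $\mathbf Y_i$. Its diagonal block for $D_i$ is a unit $Y_i\in H(\Omega)^\times$ when $i\ge1$, and has the form $\left(\begin{smallmatrix}1&Y_0\\0&1\end{smallmatrix}\right)$ when $i=0$. These functions satisfy
$$Y_i'/Y_i=-\iota\omega_i,\qquad Y_i(b)=1,\qquad Y_i(a)=\alpha^{-n_i}f_i(a)\qquad(i\ge1),$$
$$Y_0'=-\iota\omega_0,\qquad Y_0(b)=0,\qquad Y_0(a)=f_0(a).$$

**Step 4: the contradiction.** The first equation of (11) gives $(\iota g-Y_0)'=\sum c_iY_i'/Y_i$. By Lemma 2 and $\operatorname{Log}\alpha=0$,
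$$g(a)-g(b)=f_0(a)+\sum c_i\operatorname{Log}f_i(a)=h(a).$$
The last equality uses the continuity of evaluation at $a$. On the other hand, the second equation of (11), together with (5), gives
$$g(a)-g(b)=h(a)+1.$$
This contradiction proves Theorem 1. ∎
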